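\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Symmetry of rotating liquid drops by a single maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed embedded surface in Euclidean space whose mean curvature for the inner normal satisfies $2H=ar^2+b$, where $r$ is the distance to a fixed axis. L\'opez proved that $M$ is a surface of revolution if $a<0$. We give a short proof that consists in applying the first and second derivative tests at a maximum point of one explicit function. It needs no continuity argument, no distinction between types of contact, and neither the strong maximum principle nor the Hopf lemma. The same function gives the corresponding result for drops with planar boundary.
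\end{abstract}

\section{Introduction}

Consider a drop of one fluid surrounded by another, both turning rigidly about the $x_3$-axis, with no gravity present. At equilibrium, surface tension compensates the jump of the pressure across the interface $M$. The mean curvature of $M$ for the inner normal then satisfies
\begin{equation}\label{laplace}
2H=ar^2+b,\qquad r=\sqrt{x_1^2+x_2^2},
\end{equation}
with $a,b\in\R$. The constant $a$ is positive for a drop heavier than its surroundings and negative for a lighter one.

When $a=0$, a closed embedded solution is a round sphere by Alexandrov's theorem \cite{al}. For any $a$, Wente \cite{we} showed that it has a horizontal plane of symmetry. Rotational symmetry may fail when $a>0$: see the shapes computed by Brown and Scriven \cite{bs} and those constructed by Kapouleas \cite{ka}.

Two questions are raised in the introduction of L\'opez's paper \cite{lo}: whether a closed drop is axisymmetric, and whether a drop with boundary has the symmetries of that boundary. Theorem 10 of \cite{lo} answers the first for $a<0$, and Corollary 8 is its counterpart for drops resting on a plane. We regard this theorem as the main result of \cite{lo}, and we reprove both statements under the original hypotheses. The integral formulae, estimates and other results of \cite{lo} are neither used nor treated here.

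The proof in \cite{lo} follows the reflection method of Alexandrov. A plane is moved in from infinity, one checks that the reflected cap starts inside the drop, and the motion is continued until a first contact. Two situations may then occur. A contact away from the plane is excluded by comparing curvatures. At a contact on the plane the two mean curvatures coincide, and the boundary maximum principle is invoked.

There is also a variational approach to symmetry, based on deforming the domain as in continuous Steiner symmetrization. It was applied to hypersurfaces with ordered mean curvature by Li, Yan and Yao \cite{lyy}, under a condition on the tangent planes parallel to the given direction, and recently by Ghomi \cite{gh} to convex hypersurfaces. Here no condition of this kind is available in advance.

Our argument keeps Alexandrov's reflections but never looks for a first contact. If $W$ is the drop and $x^t$ is the mirror image of $x$ in the plane $x_1=t$, we maximize
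$$t^K\dist(x^t,\overline W),\qquad x\in\overline W,\quad 0\le t\le x_1,$$
for one large exponent $K$. This function vanishes when $x$ lies on the plane, so the delicate contact cannot arise. At a positive maximum, the second derivatives in $x$ bound the distance from below, and the first derivative in $t$ bounds it from above. The two bounds are incompatible.

Several of these ideas have precedents. Korevaar, Kusner and Solomon \cite{kks} expressed the reflection method through the maxima of an auxiliary function. Derivative tests for functions of two points were used by Brendle \cite{br}, and by McGrath and Meekins \cite{mm} for a special case of Alexandrov's theorem. Distance functions are compared at reflected points by Kim and Kwon \cite{kk}. Penalizing a maximum with a large parameter is customary for viscosity solutions \cite{cil}. The step that we have not found in the literature is the use of the weight $t^K$, which replaces both the motion of the plane and the Hopf lemma.

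Section \ref{sect-preli} recalls the properties of the distance function that we need. Section \ref{sect-closed} contains the proof for closed drops, and Section \ref{sect-boundary} adapts it to drops with boundary.

\section{Preliminaries}\label{sect-preli}

Surfaces are smooth and connected, up to the boundary if there is one. The words horizontal and vertical refer to the $x_3$-axis, and $\nabla$ and $\Delta$ are the gradient and the Laplacian of $\R^3$. We regard $f=ar^2+b$ as a function on $\R^3$.

\begin{definition}
A rotating liquid drop is a compact embedded surface $M\subset\R^3$ that satisfies (\ref{laplace}). It is closed if $\partial M=\emptyset$.
\end{definition}

Let $M$ be a closed drop, let $W$ be the domain that it encloses, and let $n=(n_1,n_2,n_3)$ be the outer unit normal. The principal curvatures $\kappa_1,\kappa_2$ and $H=(\kappa_1+\kappa_2)/2$ are computed with the inner normal $-n$, so they are positive on a sphere. Put
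$$d(x)=\dist(x,\overline W),\qquad \rho=\max_{\overline W}r,\qquad x^t=(2t-x_1,x_2,x_3).$$

\begin{lemma}\label{l-dist}
There are constants $\epsilon,C>0$ such that
\begin{equation}\label{lip}
|n(x)-n(y)|\le C|x-y|,\qquad x,y\in M,
\end{equation}
and such that the following holds. If $0<\delta=d(q)<\epsilon$ and $y\in M$ is the point nearest to $q$, then $d$ is smooth with $|\nabla d|=1$ near $q$, and
\begin{equation}\label{dist}
\nabla d(q)=n(y),\qquad \Delta d(q)\ge f(q)-C\delta.
\end{equation}
\end{lemma}

\begin{proof}
The map $n$ extends to a smooth map on $\R^3$ with compact support, which gives (\ref{lip}). In a tubular neighbourhood of $M$, and outside $\overline W$, the function $d$ is smooth, $\nabla d(q)=n(y)$, and
$$\Delta d(q)=\frac{\kappa_1(y)}{1+\delta\kappa_1(y)}+\frac{\kappa_2(y)}{1+\delta\kappa_2(y)};$$
see \cite[Section 14.6]{gt}. The right side is $2H(y)+O(\delta)$, and $2H(y)=f(y)=f(q)+O(\delta)$, uniformly in $y$.
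\end{proof}

\section{Closed rotating liquid drops}\label{sect-closed}

\begin{theorem}\label{t-closed}
Let $M$ be a closed rotating liquid drop with $2H=ar^2+b$ for the inner normal. If $a<0$, then $M$ is a surface of revolution about the $x_3$-axis. In fact, each non-empty horizontal section of $\overline W$ is a disc centred on the axis, possibly reduced to a point.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{claim}
x\in\overline W,\quad 0\le t\le x_1\qquad\Longrightarrow\qquad x^t\in\overline W.
\end{equation}
Fix $K>\max\{1,\,2\rho/\epsilon,\,2C\rho,\,C^2/|a|\}$ and consider the continuous function
$$\Phi(x,t)=t^K d(x^t)$$
on the compact set $\{(x,t):x\in\overline W,\ 0\le t\le x_1\}$. If $\Phi\equiv0$, then (\ref{claim}) holds for $t>0$, and for $t=0$ by continuity. Suppose instead that $\Phi$ has a positive maximum at $(p,t)$, and write
$$q=p^t,\qquad \delta=d(q)>0,\qquad h=p_1-t.$$
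Since $\Phi$ vanishes for $t=0$ and for $t=x_1$, we have $t>0$ and $h>0$.

The function $d$ is $1$-Lipschitz, so $t^K\delta\ge\Phi(p,t+s)\ge(t+s)^K(\delta-2s)$ for small $s>0$. Differentiating at $s=0$ gives
\begin{equation}\label{small}
K\delta\le 2t\le 2\rho.
\end{equation}
Hence $\delta<\epsilon$ and Lemma \ref{l-dist} applies at $q$. Let $y\in M$ be the point nearest to $q$.

\emph{Variation of $x$.} The function $v(x)=d(x^t)$ has a local maximum on $\overline W$ at $p$, and $|\nabla v|=1$ near $p$. Therefore $p\in M$ and $\nabla v(p)=n(p)$. By (\ref{dist}), the first component of this equality reads
\begin{equation}\label{normals}
n_1(p)=-n_1(y).
\end{equation}
Differentiating $|\nabla v|^2=1$ shows that $D^2v(n,n)=0$ at $p$. The second derivative test on $M$ now gives, at $p$,
\begin{equation}\label{second}
0\ge\Delta_M v=\Delta v-D^2v(n,n)-2H\langle\nabla v,n\rangle=\Delta d(q)-f(p).
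\end{equation}
Thus $f(q)-f(p)\le C\delta$ by (\ref{dist}). As $p_1=t+h$, $q_1=t-h$ and $a<0$, this says that
\begin{equation}\label{lower}
4|a|\,th\le C\delta.
\end{equation}

\emph{Variation of $t$.} The equation $\partial_t\Phi(p,t)=0$ is $K\delta=-2t\,n_1(y)$. By (\ref{normals}), (\ref{lip}) and $|p-y|\le 2h+\delta$,
$$K\delta=t\big(n_1(p)-n_1(y)\big)\le Ct(2h+\delta)\le 2C\,th+\tfrac12K\delta,$$
where the last step uses $Ct\le C\rho\le K/2$. Hence
\begin{equation}\label{upper}
K\delta\le 4C\,th.
\end{equation}
Since $th>0$, (\ref{lower}) and (\ref{upper}) give $K\le C^2/|a|$. This contradicts the choice of $K$ and proves (\ref{claim}).

Finally, let $x\in\overline W$ and let $z\ne x$ be a point at the same height with $r(z)\le r(x)$. The hypotheses are invariant under rotations about the axis, so we may assume that $x_2=z_2$ and $x_1>z_1$. Then $|z_1|\le x_1$, and $z=x^t$ with $t=(x_1+z_1)/2\in[0,x_1]$. By (\ref{claim}), $z\in\overline W$. So the sections of $\overline W$ are centred discs, and $M=\partial\overline W$ is a surface of revolution.
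\end{proof}

\begin{remark}
The form of $f$ enters only through its smoothness and the inequality $f(q)-f(p)\ge c\,th$, with $c>0$ independent of $K$. The proof therefore applies in any dimension. It also applies to $2H=g(r^2,x_3)$ for any smooth $g$ whose derivative in the first variable is negative, so that gravity may be included.
\end{remark}

\section{Rotating liquid drops with boundary}\label{sect-boundary}

Let $\Gamma$ be a Jordan curve in the plane $P=\{x_3=0\}$, and let $\Omega\subset P$ be the open region that it bounds. We consider a drop $M$ with $\partial M=\Gamma$ that lies on one side of $P$. We take this to mean that $M\subset\{x_3\ge0\}$ and $M\cap\Omega=\emptyset$, so that $M\cup\Omega$ encloses a domain $W$. The symbols $n$, $H$, $d$ and $\rho$ keep their meaning. No assumption is made on the angle between $M$ and $P$, which may be $0$ or $\pi$.

The only new point is the behaviour of $d$ near the edge $\Gamma$.

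\begin{lemma}\label{l-edge}
There are $\epsilon,C>0$ such that (\ref{lip}) holds and such that, whenever $q_3\ge0$ and $0<\delta=d(q)<\epsilon$, there is a smooth function $\tilde d\le d$ near $q$, with $\tilde d(q)=\delta$ and $|\nabla\tilde d|=1$, that satisfies one of the following:
\begin{enumerate}
\item[(i)] $\nabla\tilde d(q)=n(y)$ and $\Delta\tilde d(q)\ge f(q)-C\delta$, for some $y\in M$ with $|q-y|=\delta$;
\item[(ii)] $\Delta\tilde d(q)\ge 1/\delta-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequality (\ref{lip}) is obtained as before. Since $W$ lies immediately above $\Omega$, an exterior point with a nearest point in $\Omega$ belongs to $\Omega\times(-\infty,0)$. The point $q$ is not in the closure of this set, so $d=\dist(\cdot,M)$ near $q$. Extend $M$ slightly across $\Gamma$ to an embedded surface $M'$. Take $\epsilon$ smaller than the radii of tubular neighbourhoods of $\Gamma$ and of $M'$ along $M$.

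Suppose first that $q$ has a nearest point $y\in M$ with $q-y$ normal to $M$. We check that $q=y+\delta n(y)$. The segment $(y,q]$ misses $\overline W$, which settles the case $y\notin\Gamma$. If $y\in\Gamma$, let $\eta$ be the inner unit conormal of $\Omega$ at $y$, and let $\theta\in[0,\pi]$ be the angle of $W$ at $y$. With $E_3=(0,0,1)$,
$$-n(y)=\sin\theta\,\eta-\cos\theta\,E_3.$$
If $q=y-\delta n(y)$, then $q_3\ge0$ forces $\theta\ge\pi/2$. But then the segment $(y,q]$ starts inside $\Omega$ if $\theta=\pi/2$, and inside $W$ if $\theta>\pi/2$, which is impossible. So $q=y+\delta n(y)$, and $\tilde d=\dist(\cdot,M')$ satisfies (i) by the computation in Lemma \ref{l-dist}.

Suppose now that there is no such $y$. Then all points sufficiently close to $q$ have their nearest points on $\Gamma$. Indeed, at a nearest point in $M\setminus\Gamma$ the joining segment is normal to $M$, and this property passes to the limit. Hence $d=\dist(\cdot,\Gamma)$ near $q$, and we take $\tilde d=d$. Its level surface through $q$ is the tube of radius $\delta$ about $\Gamma$. One principal curvature of this tube is $1/\delta$ and the other is uniformly bounded, which gives (ii).
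\end{proof}

\begin{theorem}\label{t-boundary}
Let $Q$ be a plane containing the $x_3$-axis. Assume that $\Gamma$ is symmetric about $Q$ and that the line $P\cap Q$ cuts it into two graphs over that line. Let $M$ be a rotating liquid drop with boundary $\Gamma$ that lies on one side of $P$, with $2H=ar^2+b$ for the inner normal. If $a<0$, then $M$ is symmetric about $Q$. In particular, if $\Gamma$ is a circle centred on the axis, then $M$ is a surface of revolution.
\end{theorem}

\begin{proof}
We may take $Q=\{x_1=0\}$. Then $\overline\Omega$ is a union of segments $\{|x_1|\le\gamma(x_2)\}$, so $x^t\in\overline\Omega$ whenever $x\in\overline\Omega$ and $0\le t\le x_1$.

We prove (\ref{claim}) with the same function $\Phi$, requiring in addition that $K>2\rho(|b|+C)$. Suppose that $\Phi$ has a positive maximum at $(p,t)$. By the previous paragraph $p\notin\overline\Omega$, so $p$ lies in $W$ or in $M\setminus\Gamma$. Estimate (\ref{small}) is unchanged and $q_3=p_3\ge0$, so Lemma \ref{l-edge} provides a function $\tilde d$.

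Since $\tilde d\le d$ with equality at $q$, the point $(p,t)$ remains a local maximum when $d$ is replaced by $\tilde d$ in $\Phi$. As in (\ref{second}), we obtain $\Delta\tilde d(q)\le f(p)\le b$. In case (ii), this and (\ref{small}) give $K/(2\rho)\le1/\delta\le b+C$, contrary to the choice of $K$. In case (i), $\tilde d$ satisfies (\ref{dist}), so (\ref{lower}) and (\ref{upper}) follow as before and give a contradiction.

Taking $t=0$ in (\ref{claim}), the mirror image of $\overline W\cap\{x_1\ge0\}$ lies in $\overline W$. The same holds for the other half, by reversing the $x_1$-axis. Thus $\overline W$ is symmetric about $Q$. So is $M$, because it is the closure of $\partial\overline W\setminus\overline\Omega$. If $\Gamma$ is a centred circle, every plane through the axis may serve as $Q$.
\end{proof}

We close with two questions suggested by the proof.
\begin{enumerate}
\item Inequality (\ref{lower}) carries no information when $a=0$. Is there another weight that yields the theorems of Alexandrov and Wente from derivative tests alone?
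\item Let $a\neq0$ and let $\Gamma$ be a centred horizontal circle. Under what conditions is a drop bounded by $\Gamma$ axisymmetric if it is allowed to cross $P$?
\end{enumerate}

\end{document}
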